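\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\br{\bar\rho}

\title{Fictitious Play in $3\times3$ Games:\\ when does Shapley's orbit attract typical play?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparrow, van Strien and Harris placed Shapley's game in a family with a parameter $\beta$. They proved that Shapley's periodic orbit is globally attracting for $\beta\le0$ and locally attracting up to the golden mean $\sigma$, and they described it as the typical outcome for all $\beta<\sigma$. We show that for $0<\beta<\beta_*=0.4506\ldots$, where $\beta_*$ is a root of an explicit quartic, every orbit converges to Shapley's orbit, apart from a null set of orbits which hit the equilibrium. This dichotomy fails for every $\beta\in[\beta_*,\sigma)$. Close to $\sigma$ even almost everywhere convergence fails: the number of attracting periodic orbits tends to infinity as $\beta\uparrow\sigma$. The reason is that the zero-sum game $\beta=\sigma$ has infinitely many elliptic islands.
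\end{abstract}

\section{Introduction}

In fictitious play two players meet again and again, and each answers the average of the other's past actions with a best response. The procedure goes back to Brown (1951). It converges in zero-sum games (Robinson 1951), but Shapley (1964) found a $3\times3$ game in which it approaches a cycle.

Sparrow, van Strien and Harris (2008), cited below as SSH, studied the family
\[
A=\begin{pmatrix}1&0&\beta\\ \beta&1&0\\0&\beta&1\end{pmatrix},\qquad
B=\begin{pmatrix}-\beta&1&0\\0&-\beta&1\\1&0&-\beta\end{pmatrix}.
\]
It has an equilibrium $E$ at which both players mix uniformly. The case $\beta=0$ is Shapley's game, and $\beta=\sigma=(\sqrt5-1)/2$ is equivalent to a zero-sum game. SSH proved that the \emph{Shapley orbit}, with play $(1,2),(2,2),(2,3),(3,3),(3,1),(1,1)$, exists and attracts an open set for $\beta\in(-1,\sigma)$. For $\beta\le0$ they proved that it is the only closed orbit and attracts everything outside a null set. Their introduction presents it as the typical outcome on all of $(-1,\sigma)$.

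For $\beta>0$ the global picture is more complicated. Van Strien and Sparrow (2011) showed that for every $\beta\in(0,\sigma)$ there are chaotic families of orbits which converge to $E$. For $\beta=\sigma$, van Strien (2011) showed that the angular motion around $E$ is Hamiltonian, with area preserving, piecewise affine return maps. For such examples he conjectured that there is at most one cycle of elliptic discs, with ergodic dynamics outside it; see also the simulations of Ostrovski and van Strien (2011). The stability of any one given cycle of play can be decided from a matrix: see Rosenm\"uller (1971), Krishna and Sj\"ostr\"om (1998) and Biggar and Papadimitriou (2026). We know of no result which identifies the fate of almost every orbit for a parameter $\beta\in(0,\sigma)$.

Our aim is to find out how far the global theorem of SSH extends. Let $\beta_*=0.4506\ldots$ be the unique root in $(0,1)$ of
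\[
\beta^4-\beta^3-\beta^2+5\beta-2=0 .
\]
We prove the following.
\begin{itemize}
\item For $\beta\in(0,\beta_*)$ every orbit either reaches $E$ in finite time or converges to the Shapley orbit, and almost every orbit does the latter.
\item For every $\beta\in[\beta_*,\sigma)$ there is a second periodic orbit, so $\beta_*$ is the exact threshold for this dichotomy.
\item As $\beta\uparrow\sigma$ the number of \emph{attracting} periodic orbits tends to infinity. So it is false that almost every orbit follows Shapley's pattern for all $\beta<\sigma$.
\item For $\beta=\sigma$ there are infinitely many elliptic islands, so the conjectured picture with a single cycle of discs does not hold for this game.
\end{itemize}
The precise statements are Theorems~\ref{thm1} and~\ref{thm2}. The longer calculations are collected in the Appendix. None of the proofs relies on simulation.

\section{Continuous time fictitious play in gap coordinates}

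We consider the inclusion
\begin{equation}\label{BR}
\dot p^A\in BR_A(p^B)-p^A,\qquad \dot p^B\in BR_B(p^A)-p^B
\end{equation}
for $\beta\in(0,\sigma]$. Let $J$ be the set where each player has two best responses which together span a $2\times2$ subgame with a best response cycle. Besides the existence of the Shapley orbit, we use two results of SSH.
\begin{itemize}
\item Solutions are unique until they reach $E$ (their Proposition 3.1).
\item For $\beta<\sigma$, orbits in $J$ reach $E$ in finite time (their Theorem 3.4 and the end of their Appendix).
\end{itemize}
An orbit is followed only until it reaches $E$.

\subsection{Three regions}

Put
\[
a=\beta,\quad b=\frac1{1+\beta},\quad c=1-a,\quad d=1-b=ab,\quad \rho=1-ac,\quad \br=1-bd .
\]
As usual we take the exponential $T$ of the time in (\ref{BR}) as the new time, and use the accumulated payoffs $U^A=TAp^B$ and $U^B=Tp^AB$. While the players use the strategies $(i,j)$, taken modulo 3, define their \emph{gaps}
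\[
x=(x_+,x_-)=(U^A_i-U^A_{i+1},\,U^A_i-U^A_{i-1}),\qquad
y=(y_+,y_-)=b\,(U^B_j-U^B_{j+1},\,U^B_j-U^B_{j-1}).
\]
These are non-negative, and they all vanish only at $E$. When $x_\pm$ reaches zero, player $A$ makes a \emph{plus} or \emph{minus switch} $A^\pm\colon i\mapsto i\pm1$, and the two entries of $x$ are exchanged. The same holds for $B$ and $y$. The motion depends only on $j-i$:
\[
\begin{array}{ccccl}
\mbox{region}&j-i&dx/dT&dy/dT&\mbox{exits}\\ \hline
\cA&1&(-1,-a)&(b,1)&A^+\mbox{ to }\cB,\quad A^-\mbox{ to }\cC\\
\cB&0&(c,1)&(-1,-d)&B^+\mbox{ to }\cA,\quad B^-\mbox{ to }\cC\\
\cC&-1&(a,-c)&(d,-b)&A^-\mbox{ to }\cB,\quad B^-\mbox{ to }\cA
\end{array}
\]
Simultaneous switches are made one at a time, with stays of length zero in between. In such a tie we prefer the plus switch in $\cA$ and $\cB$, and in $\cC$ the player who did not switch last. By uniqueness this choice does not affect the orbit.

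The table is unchanged if we exchange the players together with $a\leftrightarrow d$, $c\leftrightarrow b$ and $\rho\leftrightarrow\br$. Hence every formula derived without the relation $d=ab$ has a \emph{mirror image}.

Let $H=x_++x_-+y_++y_-$ and $\kappa=1-a-d$. Then $\kappa>0$ for $\beta<\sigma$, and $\kappa=0$ for $\beta=\sigma$. Over any piece of orbit,
\begin{equation}\label{H}
\Delta H=\kappa\,\big(\mbox{time in }\cA\cup\cB\;-\;2\cdot\mbox{time in }\cC\big).
\end{equation}
For $\beta=\sigma$ the conserved quantity $H$ plays the role of the function used by Hofbauer (1995), Harris (1998) and van Strien (2011).

\subsection{Return maps}

The transition from one switching face to the next is linear. The normal velocity is the same on both sides of a face, because it depends only on the opponent's strategy. So the transitions preserve the flux measure, which on each face is a multiple of Lebesgue measure. In particular, a sequence of switches which returns to its initial face defines a $3\times3$ matrix of determinant $\pm1$.

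\begin{lemma}[Exceptional orbits]\label{null}
If infinitely many switches occur in finite time, they accumulate at a point of $J\cup\{E\}$. The initial conditions whose orbits meet $J\cup\{E\}$ form a null set.
\end{lemma}
\begin{proof}
Each switch strictly improves the switching player's payoff against the opponent's pure strategy. So in an infinite sequence both players switch infinitely often, cycling among strategies which are best responses at the limit point. That point therefore lies in $J\cup\{E\}$.

The orbits which meet this two-dimensional set after finitely many switches fill countably many three-dimensional polyhedra. Now consider the points on the faces whose successive switching points converge and stay in a given ball. They form a forward invariant set of finite measure, so almost all of them are recurrent. A recurrent point of this set equals its limit, and so lies in $J\cup\{E\}$.
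\end{proof}

The next lemma is the standard link between matrices and closed orbits; compare Krishna and Sj\"ostr\"om (1998) and Biggar and Papadimitriou (2026).

\begin{lemma}[Eigenvectors and periodic orbits]\label{eig}
Let $M$ be the matrix of a sequence of switches. Suppose that $z\ne0$ follows this sequence and that $Mz=\lambda z$ with $\lambda>1$. Then $z$ gives a periodic orbit of (\ref{BR}).

Suppose also that the other eigenvalues have modulus less than $\lambda$. Then every orbit which repeats the sequence forever, and has a non-zero component along $z$, converges to this periodic orbit. If $z$ follows the sequence without ties, the periodic orbit is attracting.
\end{lemma}
\begin{proof}
The orbit of $z$ is self-similar, so backwards in time it reaches the origin after a finite time. Call this moment $T=0$. The averages of the strategies played during $[0,T]$ solve (\ref{BR}) and are periodic in $\log T$, because the cyclic relabelling of the strategies has order three.

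For the other orbits, the gaps and the time at the $n$-th return are both asymptotic to the same multiple of their values on the orbit of $z$. If there are no ties, all points near $z$ repeat the sequence forever.
\end{proof}

\subsection{Runs of plus switches}

At a plus switch $A^+$ the new gap is $x=(\rho z,0)$, and at $B^+$ it is $y=(\br z,0)$. We call $z$ the \emph{size} of the switch.

Consider a run of plus switches with sizes $z_1,z_2,\dots$, and let $t_n$ be the time from the $n$-th switch to the next. If the $n$-th switch is $B^+$ and $n\ge2$, then it leaves $x=(\rho z_{n-1}+ct_{n-1},\,t_{n-1})$. Hence $t_{n-1}=z_{n+1}+az_{n-1}$ and $t_n=z_{n-1}+cz_{n+1}$. Comparing with the mirror image gives, for $n\ge4$,
\begin{equation}\label{rec}
z_n=\begin{cases}z_{n-3}-az_{n-2}+bz_{n-1}&\mbox{if the $n$-th switch is made by $A$},\\
z_{n-3}-dz_{n-2}+cz_{n-1}&\mbox{if it is made by $B$}.\end{cases}
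\end{equation}
The $n$-th switch is a plus switch exactly when this expression is non-negative.

We call an orbit \emph{trapped} if eventually it makes only plus switches, that is, if it ends up in Shapley's pattern.

\section{The Shapley orbit and its competitors}

\subsection{Global attraction for $\beta<\beta_*$}

\begin{theo}[The exact range of global attraction]\label{thm1}
\mbox{}
\begin{enumerate}
\item Let $0<\beta<\beta_*$. Every orbit of (\ref{BR}) either reaches $E$ in finite time or converges to the Shapley orbit. The initial conditions of the first kind have Lebesgue measure zero. In particular, the Shapley orbit is the only periodic orbit.
\item For each $\beta\in[\beta_*,\sigma)$ there is a periodic orbit other than the Shapley orbit.
\end{enumerate}
\end{theo}

The main step is the following proposition, proved in Sections~\ref{blocks}--\ref{costs}.

\begin{prop}\label{key}
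For $0<\beta<\beta_*$, every orbit which never meets $J\cup\{E\}$ is trapped.
\end{prop}

The idea is that a sufficiently short visit to $\cC$ forces an orbit into Shapley's pattern. An orbit which is not trapped must therefore spend more than a third of its time in $\cC$. By (\ref{H}) it then exhausts $H$ in finite time.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Part 2 is proved in Section~\ref{second}. For part 1, the orbits which meet $J\cup\{E\}$ reach $E$ in finite time, and by Lemma~\ref{null} they form a null set. All other orbits are trapped.

By (\ref{rec}), the matrix of two consecutive plus switches has characteristic polynomial
\[
P(\lambda)=\lambda(\lambda+a)(\lambda+d)-(1+b\lambda)(1+c\lambda)=\lambda^3+(a+d-bc)\lambda^2-2c\lambda-1 .
\]
It has exactly one positive root $\lambda$. This root exceeds 1 because $P(1)=-3\kappa$, and its eigenvector gives the Shapley orbit. For $r\ge1$ we have $r^3+1\ge r^2+r$, so
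\[
P(-r)\le(a+d-bc+2c-2)\,r=-2\beta^2b\,r<0 .
\]
As the product of the roots is 1, the other two roots have modulus less than 1.

If a trapped orbit had no component along the leading eigenvector, its gaps and switching intervals would decay geometrically and it would reach $E$. So this component is non-zero, and Lemma~\ref{eig} applies.
\end{proof}

\subsection{Many attracting orbits near the golden mean}

\begin{theo}[Unboundedly many attractors]\label{thm2}
\mbox{}
\begin{enumerate}
\item For $\beta=\sigma$ the flow on $\{H=1\}$ has infinitely many elliptic periodic orbits. Each is surrounded by an open set filled with invariant tori.
\item For every $N$ there is $\epsilon>0$ such that for all $\beta\in(\sigma-\epsilon,\sigma)$ the system (\ref{BR}) has at least $N$ attracting periodic orbits.
\end{enumerate}
\end{theo}

We first compute a return map for $\beta=\sigma$, where $a=b=\sigma$, $c=d=\sigma^2$ and $\rho=2\sigma^2$. The following quantities are constant during a visit to the region indicated:
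\[
\begin{array}{llll}
\cB:&\xi=x_+-cx_-,&\eta=y_--cy_+,&s=x_-+y_+,\\
\cA:&\xi=x_--ax_+,&\eta=y_+-ay_-,&r=x_++y_- .
\end{array}
\]
In these terms $H=\xi+\eta+(1+c)s$ in $\cB$, and $H=\xi+\eta+(1+a)r$ in $\cA$.

Write $z^-=\max(-z,0)$. If $\eta\ge0$, the orbit passes from $\cB$ to $\cA$ by the switch $B^+$. If $\eta$ is slightly negative, it does so by $B^-B^-$, spending time $\eta^-/(ac)$ in $\cC$. In both cases $\eta$ is unchanged and $\xi$ becomes $\rho s-a\xi-2\eta^-/c$. In the same way, on passing from $\cA$ to $\cB$ the value $\xi$ is unchanged and $\eta$ becomes $\rho r-c\eta-2\sqrt5\,\xi^-$.

On $\{H=1\}$, successive visits to $\cB$ are therefore related by the map $F\colon(\xi_n,\eta_n)\mapsto(\xi_{n+1},\eta_{n+1})$, where
\begin{equation}\label{F}
\sqrt5\,\sigma\,\xi_{n+1}+\sigma^{-1}\xi_n=g(\eta_n),\qquad
\sqrt5\,\sigma\,\eta_n+\sigma^{-1}\eta_{n+1}=g(\xi_{n+1}),
\end{equation}
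\[
g(z)=2\sigma^2(1-z)-2\sqrt5\,\sigma^{-1}z^- .
\]
This map is an area preserving homeomorphism of the plane. It describes the flow as long as $r$ and $s$ are bounded below and $\xi^-,\eta^-$ are small.

The point $\xi=\eta=z_*:=\rho/(3+\rho)<0.21$ is fixed. The linear part of $F$ there has trace $2\cos\theta=\sqrt5-4$. The algebraic conjugate $-\sqrt5-4$ lies outside $[-2,2]$, so $\theta/\pi$ is irrational.

The off-diagonal entries of the linear part are opposite, so its invariant quadratic form is symmetric in $\xi$ and $\eta$. Hence there is a complex coordinate $\zeta$ in which the linear part is a rotation $\zeta\mapsto e^{i\theta}\zeta$ and
\[
\xi=z_*(1+\operatorname{Re}\zeta),\qquad \eta=z_*(1+\operatorname{Re}(e^{i\psi}\zeta)),\qquad \sin\psi<0 .
\]
Then (\ref{F}) becomes
\[
F(\zeta)=K_1\big(e^{i\theta}K_2(\zeta)\big),\qquad
K_j(\zeta)=\zeta+i\chi\,\omega_j\max\big(\operatorname{Re}(\zeta\bar\omega_j)-1,\,0\big),
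\]
with $\omega_1=-1$, $\omega_2=-e^{-i\psi}$ and $\chi=-2\sqrt5/\sin\psi>0$.

Thus $F$ rotates the unit disc, which is the known elliptic island. Just outside the disc, two shears push points in the same angular direction. On the disc $0\le\xi,\eta\le2z_*$, so (\ref{F}) describes the flow in a neighbourhood of it. For islands in related piecewise linear maps, see Bullett (1986) and Ostrovski (2013).

Degenerate periodic points are excluded by reducing modulo 2.

\begin{lemma}[No degenerate periodic points]\label{mod2}
Suppose that $F^q$ fixes a point and $3\nmid q$. Then no $\xi_n$ or $\eta_n$ vanishes along its orbit, and $\operatorname{tr}DF^q\ne2$ there.
\end{lemma}
\begin{proof}
Let $O$ be the ring $\mathbb Z[\sigma]$ localised at the prime 2. Then $O/2O=\mathbb F_4$. In this field $\sigma$ has order 3 and $\sqrt5=\sigma+\sigma^{-1}=1$.

Both branches of $g$ have the form $2\sigma^2+2\lambda z$ with $\lambda\in O$. Fix the branches used by the orbit. The initial point then solves a system $(I-M)(\xi_0,\eta_0)^T=v$, where $v\in2O^2$ and
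\[
M\equiv\operatorname{diag}(\sigma^{-2q},\sigma^{2q})\pmod 2 .
\]
Since $3\nmid q$, the matrix $I-M$ is invertible over $O$. So $\operatorname{tr}M\ne2$, and all $\xi_n,\eta_n$ lie in $2O$.

Dividing (\ref{F}) by 2 now gives
\[
\sigma(\xi_{n+1}/2)+\sigma^{-1}(\xi_n/2)\equiv\sigma^2\pmod 2 .
\]
The only $q$-periodic solution is $\xi_n/2\equiv\sigma^2$, so $\xi_n\ne0$. The same argument applies to $\eta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
\emph{Choice of the period.} There are coprime pairs $(n,q)$ with $q$ arbitrarily large, $3\nmid q$ and
\[
0<2\pi n-q\theta<4\pi/q .
\]
Indeed, take a convergent $n_k/q_k>\theta/2\pi$. If $3\mid q_k$, replace it by $(n_k-n_{k-1})/(q_k-q_{k-1})$.

Put $\varepsilon=Lq^{-4/3}$, where the constant $L$ is chosen below, and let $q\to\infty$. Implied constants may depend on $L$. We use polar coordinates $(R,\phi)$ for $\zeta$.

\emph{One shear.} Let $1\le R\le1+2\varepsilon$ and $\alpha=\phi-\arg\omega_j$. The shear $K_j$ acts only if $D=R\cos\alpha-1\ge0$, and then $|\alpha|\le3\sqrt\varepsilon$ and $D\le2\varepsilon$. It sends $(R\cos\alpha,R\sin\alpha)$ to $(R\cos\alpha,R\sin\alpha+\chi D)$. Hence
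\[
R'^2=R^2+2\chi DR\sin\alpha+\chi^2D^2,\qquad \phi'-\phi=(\chi+o(1))D .
\]
In particular $R'-R=O(\varepsilon^{3/2})$ and $\partial R'/\partial\phi=O(\varepsilon)$. In the coordinates $(\varrho,\phi)$ with $\varrho=(R-1)/\sqrt\varepsilon$, the derivative of the shear is $I+O(\sqrt\varepsilon)$, and $\partial\phi'/\partial\varrho=(\chi+o(1))\sqrt\varepsilon$.

\emph{The $q$-th iterate.} Start with $1\le R\le1+\varepsilon$ and follow $q$ steps. Suppose that up to some step the radius has stayed below $1+2\varepsilon$, and the angles have stayed within $\sqrt\varepsilon$ of those given by the rotation by $2\pi n/q$. The orbits of this rotation are equally spaced, so the number of shears which have acted is
\[
\nu=O(q\sqrt\varepsilon)=O(q^{1/3}).
\]
The angular error is therefore $O(1/q+\nu\varepsilon)=O(1/q)=o(\sqrt\varepsilon)$, and the radius has changed by $O(\nu\varepsilon^{3/2})=o(\varepsilon)$. By induction these estimates hold for all $q$ steps.

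Write $(R_q,\phi_q)$ for the image under $F^q$, with the angle lifted to $\mathbb R$. Since $\nu\sqrt\varepsilon\to0$, multiplying the derivatives gives, in the coordinates $(\varrho,\phi)$,
\begin{equation}\label{twist}
DF^q=I+o(1),\qquad \partial\phi_q/\partial\varrho=(\chi+o(1))\,\nu\sqrt\varepsilon .
\end{equation}

On $R=1$ we have $\phi_q-\phi=q\theta<2\pi n$. On $R=1+\varepsilon$ at least $q\sqrt\varepsilon/7$ shears act with $D\ge\varepsilon/2$. They add at least $\chi L^{3/2}/(15q)$ to the angle. We fix $L$ so that this exceeds $4\pi/q$, and then $\phi_q-\phi>2\pi n$ on $R=1+\varepsilon$.

\emph{An elliptic point.} We now use the classical argument of Poincar\'e and Birkhoff for twist maps. By (\ref{twist}), $\phi_q$ is non-decreasing in $R$. It is strictly increasing wherever $\phi_q-\phi=2\pi n$, because there $\nu\ge1$. So this equation defines a continuous curve $R=R(\phi)$, which $F^q$ moves radially.

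The curve and its image enclose the same area. Hence $f(\phi)=R_q-R(\phi)$ has zeros, and these are points of minimal period $q$. By Lemma~\ref{mod2}, $F^q$ is affine near each of them. Implicit differentiation, with $\det DF^q=1$, gives at a zero
\[
f'(\phi)=\frac{\operatorname{tr}DF^q-2}{\partial\phi_q/\partial R}\ne0 .
\]
As $f$ is periodic, it has a zero with $f'<0$, and there $\operatorname{tr}DF^q<2$. By (\ref{twist}) the trace is close to 2, so the point is elliptic. Since $F^q$ is affine near it, it is surrounded by invariant ellipses. This proves part 1.

\emph{Passing to $\beta<\sigma$.} Fix one of these orbits with $q$ large. By Lemma~\ref{mod2} it follows its sequence of switches without ties. It spends time $O(\varepsilon)$ in $\cC$ per step, which is less than a third of its total time.

Let $M_\beta$ be the matrix of this sequence. Then $M_\sigma$ has the eigenvalue 1 and a pair of non-real eigenvalues. For $\beta$ near $\sigma$ these continue to a real eigenvalue $\lambda$ and a non-real pair. The eigenvector of $\lambda$ still follows the sequence without ties, and still spends less than a third of its time in $\cC$.

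If $\beta<\sigma$, then (\ref{H}) gives $\lambda>1$. As $|\det M_\beta|=1$, the other two eigenvalues have modulus $\lambda^{-1/2}<1$. By Lemma~\ref{eig} we obtain an attracting periodic orbit. Doing this for $N$ different values of $q$ proves part 2.
\end{proof}

\section{Conclusion}

The Shapley orbit is the only periodic orbit for $0<\beta<\beta_*$, and there it attracts almost all play. It has a competitor for every $\beta\in[\beta_*,\sigma)$. Near $\sigma$ it shares the phase space with arbitrarily many other attracting cycles, although the equilibrium is unchanged.

We have not determined the first parameter at which almost everywhere convergence fails. Our results place it in $[\beta_*,\sigma)$, and the $\epsilon$ in Theorem~\ref{thm2} is not explicit. We also leave open the typical behaviour for $\beta>\sigma$.

\section*{References}
\begin{description}
\item Biggar, O. and Papadimitriou, C. (2026). Computing stable limit cycles of learning in games. arXiv:2602.11315.
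\item Brown, G. W. (1951). Iterative solution of games by fictitious play. In \emph{Activity Analysis of Production and Allocation}, Wiley.
\item Bullett, S. (1986). Invariant circles for the piecewise linear standard map. \emph{Comm. Math. Phys.} 107.
\item Harris, C. (1998). On the rate of convergence of continuous-time fictitious play. \emph{Games Econom. Behav.} 22.
\item Hofbauer, J. (1995). Stability for the best response dynamics. Preprint.
\item Krishna, V. and Sj\"ostr\"om, T. (1998). On the convergence of fictitious play. \emph{Math. Oper. Res.} 23.
\item Ostrovski, G. (2013). Dynamics of a continuous piecewise affine map of the square. arXiv:1305.4282.
\item Ostrovski, G. and van Strien, S. (2011). Piecewise linear Hamiltonian flows associated to zero-sum games: transition combinatorics and questions on ergodicity. \emph{Regul. Chaotic Dyn.} 16. arXiv:1011.2018.
\item Robinson, J. (1951). An iterative method of solving a game. \emph{Ann. of Math.} 54.
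\item Rosenm\"uller, J. (1971). \"Uber Periodizit\"atseigenschaften spieltheoretischer Lernprozesse. \emph{Z. Wahrsch. Verw. Gebiete} 17.
\item Shapley, L. S. (1964). Some topics in two-person games. In \emph{Advances in Game Theory}, Princeton University Press.
\item Sparrow, C., van Strien, S. and Harris, C. (2008). Fictitious play in $3\times3$ games: the transition between periodic and chaotic behaviour. \emph{Games Econom. Behav.} 63. arXiv:0708.3218.
\item van Strien, S. (2011). Hamiltonian flows with random-walk behaviour originating from zero-sum games and fictitious play. \emph{Nonlinearity} 24. arXiv:0906.2058.
\item van Strien, S. and Sparrow, C. (2011). Fictitious play in $3\times3$ games: chaos and dithering behaviour. \emph{Games Econom. Behav.} 73. arXiv:0903.4847.
\end{description}

\section{Appendix}

\subsection{Starts, landings and blocks}\label{blocks}

All formulas in this subsection are obtained by following the table in Section~2.

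\medskip\noindent\textbf{Starts.}
A \emph{$B$-start} is a passage from $\cC$ to $\cB$. We write its gaps as
\[
x=(0,Y),\qquad y=(X,\;dX+\br h).
\]
An \emph{$A$-start} is the mirror image. A \emph{block} is the piece of orbit from one start to the next.

\medskip\noindent\textbf{Landings.}
An \emph{$A$-landing} is a switch $A^-$ which directly follows a switch $B^+$. The orbit then enters $\cC$, and we write
\[
x=(0,c\alpha),\qquad y=(\br w-du,\;bu),
\]
\[
s=u-\alpha,\qquad h=s-dw,\qquad \ell=(1+a)u-w .
\]
Here $w-u$ is the size of the preceding plus switch, so $w\ge u$. If $u=0$ the orbit is in $J\cup\{E\}$. There are two cases.
\begin{itemize}
\item If $\alpha\ge u$ the landing is \emph{full}. The stay in $\cC$ lasts $u$ and ends in an $A$-start with $X=au$.
\item If $\alpha<u$ the landing is \emph{short}. The stay lasts $\alpha$ and ends in a $B$-start with the same $h$, and with
\begin{equation}\label{short}
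X=\br w-ds=bw-dh,\qquad y_-=bs,\qquad Y=a\alpha\le a(bw-h).
\end{equation}
In particular $h\le bw$, and $Y\le aX$ if $h\ge0$.
\end{itemize}
A \emph{$B$-landing} is the mirror image, and is described by the same letters.

\medskip\noindent\textbf{Blocks.}
Let $k=a+b+ab$, and let $\bar k=c+d+cd$ be its mirror image. Primes refer to the landing which ends a run of plus switches. A block from a $B$-start is of one of four types.

\smallskip\emph{Type S} ($h<0$). The switch $B^-$ occurs after time $\tau=y_-/d$. Put
\[
t^*=(X-\tau)/b=-\br h/(bd).
\]
The stay in $\cC$ lasts $t=\min(t^*,(Y+\tau)/c)$. If $t^*\ge(Y+\tau)/c$, the block \emph{keeps the turn}: the next start is a $B$-start with $X_1=dt$. Otherwise it \emph{passes the turn}: the next start is an $A$-start with
\begin{equation}\label{pass}
X_1=c\tau+at,\qquad Y_1=dt,\qquad h_1=Y/\rho+\tau-t .
\end{equation}

If $h\ge0$, the block begins with two plus switches of sizes $z_1=h$ and $z_2=X+Y/\rho$. The third switch is a plus switch if and only if $z_3=cX-dh\ge0$.

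\smallskip\emph{Type M} ($dh>cX$) has exactly two plus switches. We record its mirror image. From an $A$-start, an M block spends time $ku'$ in $\cA\cup\cB$ and reaches an $A$-landing with
\begin{equation}\label{M}
u'=X/a,\qquad c\alpha'=\rho(h-bu'),\qquad w'=(1+a)u'+Y/\br .
\end{equation}

\smallskip\emph{Type L} has exactly three plus switches. From a $B$-start it reaches an $A$-landing with
\begin{equation}\label{L}
u'=\frac{cX}a+\frac{\br h}{ab},\qquad c\alpha'=Y+\rho X-\rho bu',\qquad \ell'=h/b .
\end{equation}
It occurs exactly when $0\le dh\le cX$ and this $\alpha'$ is positive. The time spent in $\cA\cup\cB$ is
\[
(1+c)X+(ab+b)u'=X+ku'-\br h/b .
\]

\smallskip\emph{Long} blocks have at least four plus switches, and need not end.

\medskip
We call a start \emph{looping} if it begins an L block, or if it begins an S block which passes the turn to an M block. We refer to these two cases as L and SM. Put
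\[
m=c(1-d-ad)+\rho b,\qquad \gamma=mc/a-\rho .
\]
For a looping $B$-start, (\ref{pass})--(\ref{L}) show that the resulting $A$-landing satisfies
\begin{align}
\mbox{L:}\quad&ch'=\gamma X-Y+\Big(\frac{m\br}{ab}+\frac{cd}b\Big)h,\label{hL}\\
\mbox{SM:}\quad&ch'=\gamma\tau-Y+\Big(m+\rho-\frac{cd^2}{\br}\Big)t,\qquad u'=\frac{c\tau}a+t,\qquad \ell'=-\frac{dt}{\br}.\label{hS}
\end{align}
So far we have not used $d=ab$. Using it, we get $m=c^2+\rho b$ and
\[
\gamma=ac+\delta,\qquad \delta=\frac{2-5\beta+\beta^2+\beta^3-\beta^4}{\beta(1+\beta)} .
\]
Thus $\delta>0$ exactly when $\beta<\beta_*$. This is where the threshold comes from.

If a looping $B$-start follows a short $A$-landing, then (\ref{short}) gives
\begin{equation}\label{Yl}
\begin{array}{ll}
\mbox{L:}&Y=acX+d\ell-a(1-cd)h,\\[2pt]
\mbox{SM:}&Y=ac\tau+d\ell+ab^2t/\br,\qquad \tau=s/a,\qquad Y\le a(\tau+t).
\end{array}
\end{equation}

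\subsection{Conditions which trap an orbit}\label{trap}

In this subsection and the next, $0<\beta<\beta_*<0.451$ and the orbit never meets $J\cup\{E\}$. We use the bounds
\[
c\ge0.549,\quad b\ge0.689,\quad d\le0.311,\quad bc\ge0.378,\quad cd\le0.172,
\]
\[
\rho\ge0.75,\quad \br\ge0.785,\quad \br\ge b,\quad c/a\ge1.217,\quad \br/d\ge2.52 .
\]
They give $m\ge0.818$ and $m/c\ge2\sqrt{\rho b}\ge1.43$. So the coefficient of $h$ in (\ref{hL}) is at least $2.05+ac$, and the coefficient of $t$ in (\ref{hS}) is at least 1.

The mirror constants are $\bar m=b(1-a-ad)+\br c\ge0.71$ and $\bar\gamma=\bar m/a-\br$. They satisfy
\[
\bar\gamma-b=b\Big(\frac{1-a-ad}a-1\Big)+\br\Big(\frac ca-1\Big)\ge-0.1b+0.2\br>0 .
\]
Hence the $B$-landing which results from a looping $A$-start satisfies
\begin{equation}\label{mirror}
\mbox{L:}\quad bh'\ge bX-Y+3h,\qquad\qquad \mbox{SM:}\quad bh'\ge b\tau-Y+t .
\end{equation}

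\begin{lemma}\label{traplem}
The orbit is trapped if it contains
\begin{enumerate}
\item[(a)] a long block,
\item[(b)] an $A$-landing with $h\ge\max(0,d\ell)$, or
\item[(c)] a $B$-landing with $h\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e=a-bc\le0.073$. Applying (\ref{rec}) twice gives, for $n\ge5$,
\[
z_n=\begin{cases}bz_{n-4}+\br z_{n-3}-ez_{n-2}&\mbox{for a switch by }A,\\
cz_{n-4}+\rho z_{n-3}+(bc-d)z_{n-2}&\mbox{for a switch by }B.\end{cases}
\]
As $bc>d$, a long run cannot be ended by $B$. If $e\le0$ it cannot be ended by $A$ either.

Suppose that $e>0$, so that $\beta>0.41$. If $A$ makes the $n$-th switch and $n\ge8$, then
\[
z_{n-2}\le z_{n-5}+bz_{n-3},\qquad bz_{n-5}\le z_{n-4}+az_{n-6},\qquad \rho z_{n-6}\le z_{n-3}.
\]
Hence $z_{n-2}\le2z_{n-4}+2z_{n-3}$, and $z_n\ge0$.

\emph{Long blocks from a $B$-start.} Only $n=6$ remains. Since $dz_1\le cz_2$, we have $z_4\le2.1z_2+z_3$. So $z_6\ge0$ and the orbit is trapped.

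\emph{Case (b).} The landing is short, and the next block is not of type S. It is not of type M, because $dh>cX$ would give $d(1+c)h>bcw$, whereas $h\le bw$ and $d(1+c)<c$. If it is long we are done.

If it is of type L, then (\ref{hL}), (\ref{Yl}) and $d\ell\le h$ give
\[
h'\ge\frac{\delta X}c+\Big(\frac{m\br}{cd}-1\Big)h\ge\frac{\delta X}c+2.5h .
\]
Since $d\ell'=ah$, the new landing again satisfies (b), and $h'>0$. Also $\rho bu'\le Y+\rho X\le(a+\rho)bw$, so
\[
w'\le(1+a)(a+\rho)w/\rho\le2.4w .
\]
As $h\le w$ at every landing, this cannot be repeated forever.

We note that an $A$-landing with $\alpha\le u/4$ and $w\le2u$ satisfies (b). Indeed, then $h>0$ and $h-d\ell=cu-\alpha>0$.

\emph{Long blocks from an $A$-start.} Here $z_3\le bz_2$, so $z_5\ge0$. Suppose that $z_7<0$. Then $-z_7\le ez_5$ and $bz_3\le ez_5$. The run ends in an $A$-landing with
\[
c\alpha=-\rho z_7/a,\qquad abu=z_7+az_5\ge bcz_5,\qquad w=u+z_6 .
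\]
So $\alpha\le eu/c^2\le u/4$, and $z_6\le z_3+cz_5\le a^2u/(bc)\le u$. Thus (b) holds, and (a) is proved.

\emph{Case (c).} By the mirror image of (\ref{short}), the next $A$-start has $Y\le dX$ and $0\le h\le X/c$. If its block is of type M, then (\ref{M}) gives $\alpha'\le eu'/c^2\le u'/4$ and $w'\le2u'$, so (b) holds. If it is of type L, then (\ref{mirror}) gives $h'\ge(b-d)X+3h$, and $w'\le2.4w$ as before. Again this cannot be repeated forever.
\end{proof}

From now on we suppose that the orbit is not trapped. It then has infinitely many starts, and all its blocks are of type S, M or L. Lemma~\ref{traplem} has three further consequences.

First, by (b), (\ref{hL}) and (\ref{hS}), every looping $B$-start satisfies
\begin{equation}\label{free}
\mbox{L:}\quad Y>\gamma X+2.05h,\qquad\qquad\mbox{SM:}\quad Y>\gamma\tau+t .
\end{equation}

Second, call an $A$-start \emph{low} if the preceding stay in $\cC$ was begun by a switch of $B$. If that stay lasted $t_0$, then $Y=dt_0$ and $X\ge at_0$, so $Y\le bX$. By (c) and (\ref{mirror}), \emph{a low $A$-start is never looping}.

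Third, as shown in case (b), a short $A$-landing is never followed by an M block. So it is of one of two kinds.
\begin{itemize}
\item It is \emph{looping} if the next start is looping.
\item Otherwise it is \emph{outward}. It is then followed by an S block which either keeps the turn or passes it to another S block.
\end{itemize}

\subsection{Proof of Proposition~\ref{key}}\label{costs}

The \emph{cost} of a piece of orbit is its time in $\cA\cup\cB$ minus $1.99$ times its time in $\cC$. For a start put $\Phi=0$ if its block is of type M, and $\Phi=X$ otherwise.

For a start or landing $z$, let $V(z)$ be the infimum of
\[
(\mbox{cost from $z$ to $z'$})+\Phi(z')
\]
over the starts $z'$ at or after $z$. For a start, let $V^+(z)$ be the same infimum over strictly later starts. Thus $V\le\min(\Phi,V^+)$ at a start. For a landing put $W=1.99u+V$. A full $A$-landing has $W\le au$, and a short one has $W=1.99s+V(\mbox{next start})$.

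We shall show that
\begin{equation}\label{goal}
V^+\le\Phi\quad\mbox{at every start}.
\end{equation}

\medskip\noindent\textbf{Step 1: S blocks.} \emph{A start of type S has $V^+\le X$. If it is not looping, then $V^+\le0.15X$ for an $A$-start and $V^+\le0.01X$ for a $B$-start.}

If the block keeps the turn, then $t\ge\tau$ and $X_1\le at$, so $V^+\le\tau-(1.99-a)t\le0$. If it passes the turn to an M block, then $V^+\le\tau\le X$. In the remaining cases we use $V^+\le\tau-1.99t+X_1$.

For a $B$-start, the next start is low, so it is of type S. Then $t\ge\tau$ by (\ref{pass}), and $V^+\le(1+c)\tau-(1.99-a)t\le0.01\tau$.

For an $A$-start we claim that $t\ge0.9\tau$. If $t<\tau$, the next start has $h_1\ge\tau-t>0$, so it is of type L. It has $X_1=b\tau+dt\ge t$ and $Y_1=at$. Since $\gamma\ge ac$, (\ref{free}) gives $a^2t>2.05(\tau-t)$, which proves the claim. Hence
\[
V^+\le(2-d)\tau-(1.99-d)t\le0.21\tau,\qquad X=\tau+ct\ge1.49\tau .
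\]

\medskip\noindent\textbf{Step 2: outward landings.} \emph{An outward $A$-landing has $W\le0.13s$ and}
\begin{equation}\label{out}
-h\ge\frac{abd}{\rho\br}\,u .
\end{equation}
\emph{If moreover $\beta>0.4$ and $\br w\le(1+a)u$, then $W\le-0.63u$.}

The next block has $\tau=s/a$ and $Y=a\alpha$. Whether it keeps or passes the turn,
\begin{equation}\label{tstar}
t^*\ge\tau+Y/\rho\ge au/\rho .
\end{equation}
This gives (\ref{out}).

If the block keeps the turn, its start has
\[
V\le\tau-(1.99-d)(Y+\tau)/c\le-0.99\tau-1.67a\alpha/c .
\]
If it passes the turn, the next start is low and has $X_1\le t$. So Step 1 gives
\[
V\le\tau-1.84t\le-0.84\tau-1.84a\alpha/\rho .
\]
In both cases $W\le0.13s$.

For $\beta>0.4$ we have $\rho\le0.76$ and $d\ge0.285$, and the same estimates give $W\le0.13s-0.96\alpha$. By (\ref{short}) and (\ref{tstar}),
\[
\br w=ds+\tau+bt^*\ge\Big(d+\frac{1+b}a\Big)s+\frac d\rho\,\alpha\ge4.03s+0.375\alpha .
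\]
If $\br w\le1.451u$, it follows that $s\le0.3u$. Hence $W\le-0.63u$.

\medskip\noindent\textbf{Step 3: flat starts.} Call a looping $B$-start \emph{flat} if $\beta>0.4$ and
\[
Y<cX\ \mbox{ (case L)},\qquad Y<c\tau+t\ \mbox{ (case SM)}.
\]
\emph{The start after a looping $A$-landing is flat, and such a landing has $\ell>0$. A flat start satisfies}
\begin{equation}\label{flat}
V\le-0.42X-3.9h\ \mbox{ (case L)},\qquad V\le-0.42\tau\ \mbox{ (case SM)}.
\end{equation}

For $\beta\le0.4$ we have $bc\ge a$, so
\begin{equation}\label{gam}
\gamma=c^3/a+\rho(bc/a-1)\ge0.54 .
\end{equation}
The start after a looping landing has $Y\le aX$ in case L and $Y\le a(\tau+t)$ in case SM. By (\ref{free}) and (\ref{gam}) this forces $\beta>0.4$. Since $a<c$, the start is flat.

Combining (\ref{Yl}) with (\ref{free}) gives $\ell>0$. Combining it with (\ref{hL}) and (\ref{hS}) gives
\begin{equation}\label{wedge}
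ch'\ge\delta X-d\ell\ \mbox{ (case L)},\qquad ch'\ge-d\ell\ \mbox{ (case SM)}.
\end{equation}
In both cases $u'\ge bw\ge bu$. If the primed landing is outward, then (\ref{out}) and (\ref{wedge}) imply
\begin{equation}\label{far}
\ell\ge\frac{abc}{\rho\br}\,u'\ge0.27u'>0.18u .
\end{equation}
Here we used $ac\ge0.24$ and $\rho\br\le0.605$, which hold for $\beta>0.4$.

Now take any flat start. Since $(c+\rho b)c/a-\rho=c+\delta$, the landing which it produces has
\[
c(u'-\alpha')\ge cX-Y>0\ \mbox{ (L)},\qquad c(u'-\alpha')\ge c\tau+t-Y>0\ \mbox{ (SM)}.
\]
So this landing is short. It satisfies $\br w'\le(1+a)u'$, because $\ell'\ge-du'/\br$. It also satisfies $\ell'<0.18u'$. This is clear in case SM. In case L, (\ref{free}) gives $2.05h<c^2X$, so
\[
\ell'/u'<ac/(2.05b)<0.18 .
\]

Suppose that this landing is looping. Then the next start is flat, and the next landing is again short with $\ell<0.18u$. By (\ref{far}) that landing is not outward. By induction all later landings are looping.

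They all have $\ell>0$, so all the blocks between them are of type L. As condition (b) of Lemma~\ref{traplem} fails, they satisfy $0\le h<d\ell$. Hence $\ell'=h/b<a\ell$, while $u'\ge bu$ and $a<b$. So $\ell/u\to0$, and $X/u\to1$ because $X=u-b\ell-dh$. But (\ref{wedge}) and $h'<d\ell'<d\ell$ give $\delta X<2d\ell$. This contradicts $\delta>0$.

So the landing is outward, and $W'\le-0.63u'$ by Step 2. Since $k\le1.451$, we obtain
\[
V\le X-h-1.169u'\ \mbox{ (L)},\qquad V\le\tau-1.169u'\ \mbox{ (SM)}.
\]
Finally $u'\ge1.217X+2.5h$ in case L, and $u'\ge1.217\tau$ in case SM. This proves (\ref{flat}).

\medskip\noindent\textbf{Step 4: $A$-landings.} \emph{Every $A$-landing has $W\le(1.99-k)u$.}

We have $1.99-k\ge0.539$, so only looping landings remain to be treated. For these $bw<u$, because $\ell>0$. In case L we have $s=aX+(1+ad)h$ and $X\le bw$, so (\ref{flat}) gives $W\le0.48X\le0.48u$. In case SM we have $s=a\tau$ and $\tau\le bw$, so $W\le0.48\tau\le0.48u$.

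\medskip\noindent\textbf{Step 5: $B$-landings.} \emph{Every $B$-landing has $W\le(1.99-\bar k)u$.}

Note that
\[
\bar k=1+\frac{\beta(1-2\beta)}{1+\beta}\le1.11,\qquad
\frac{\bar ka}c=\frac{\beta+2\beta^2-2\beta^3}{1-\beta^2}\le0.85 .
\]
A full landing has $W\le du$, which suffices. By Lemma~\ref{traplem}(c), a short one is followed by a low $A$-start of type S. This start has $\tau=cs/a$ and $Y=d\alpha$. Since $u=s+\alpha$ and $(1.99-\bar k)/d\ge2.8$, it is enough to show that it satisfies
\begin{equation}\label{need}
V\le2.8Y-0.85\tau .
\end{equation}

If its block keeps the turn, then $V\le\tau-(1.99-a)(1+a)\tau\le-0.99\tau$. Otherwise it passes the turn to a $B$-start $z_1$ with
\[
X_1=b\tau+dt,\qquad Y_1=at,\qquad h_1=Y/\br+\tau-t ,
\]
and $V\le\tau-1.99t+V(z_1)$. The start $z_1$ is not of type M, because a low start is not looping. There are three cases.
\begin{itemize}
\item \emph{$z_1$ is not looping.} Then it is of type S, so $t\ge\tau$ and $X_1\le t$. Step 1 gives $V\le\tau-1.98t\le-0.98\tau$.
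\item \emph{$z_1$ is flat.} Then $V(z_1)\le-3.9\max(\tau-t,0)$ by (\ref{flat}), so $V\le-0.99\tau$.
\item \emph{$z_1$ is looping but not flat.} Then $Y_1\ge\gamma_0X_1$, where $\gamma_0=c$ if $\beta>0.4$, and $\gamma_0=1/2$ otherwise, by (\ref{free}) and (\ref{gam}). Hence
\[
\frac t\tau\ge\frac{\gamma_0b}{a(1-\gamma_0b)}\ge\frac43 .
\]
Also $V(z_1)\le X_1+2.8\br h_1$. In case L this holds because $h_1\ge0$. In case SM it holds because $V(z_1)\le\tau_1-1.99t_1$, where $\tau_1\le X_1$ and $t_1=-\br h_1/(bd)\ge-4\br h_1$. Using $X_1\le t$, we get
\[
V\le\tau-0.99t+2.8Y-2.8\br(t-\tau)\le2.8Y-\tau .
\]
\end{itemize}
This proves (\ref{need}).

\medskip\noindent\textbf{Step 6: end of the proof.} Step 1 gives (\ref{goal}) for S blocks. An M block which ends in an $A$-landing has $V^+\le(k-1.99)u'+W'\le0$ by Step 4. An L block which ends in an $A$-landing has $V^+\le X$ for the same reason. Step 5 gives the same bounds for blocks which end in a $B$-landing. So (\ref{goal}) holds.

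Choose successive starts $z_0,z_1,\dots$ so that the cost from $z_n$ to $z_{n+1}$ is at most $\Phi(z_n)-\Phi(z_{n+1})+2^{-n}$. As $\Phi\ge0$, the cost from $z_0$ to $z_n$ is at most $C=\Phi(z_0)+2$. Let $T_n$ be the time spent in $\cC$ between $z_0$ and $z_n$. By (\ref{H}),
\[
0\le H(z_n)\le H(z_0)+\kappa\,(C-0.01T_n).
\]
So $T_n$ is bounded. The time spent in $\cA\cup\cB$ is at most $C+1.99T_n$, so it is bounded too. Thus infinitely many switches occur in finite time. By Lemma~\ref{null} the orbit meets $J\cup\{E\}$, which is a contradiction. \qed

\subsection{A second periodic orbit for $\beta\in[\beta_*,\sigma)$}\label{second}

We look for a short $A$-landing which the following L block multiplies by a factor $\Lambda$. Normalise $bw=1$ and put $\mu=\rho b$. The equations $\ell'=\Lambda\ell$ and $u'=\Lambda u$ in (\ref{L}) give
\[
u=1+\frac h\Lambda,\qquad \alpha=c-h+\frac h\Lambda,\qquad X=1-dh,\qquad \Lambda=\frac{c+\mu h}a .
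\]
The remaining equation $\alpha'=\Lambda\alpha$ becomes
\[
f(h):=(c\Lambda-a)\alpha-\rho(1-h)+\mu\Lambda=0 .
\]

In the present range $0.45<a<0.62$, $\rho\le0.77$ and $0.46\le\mu\le0.54$. For $0\le h\le0.7$ we therefore have $\Lambda\le2.07$ and $\alpha>0$. We also have $dh\le cX$, since $d(1+c)\le0.53$.

Now $f(0)=\delta\le0$. At $h=0.7$ we have $\Lambda\ge1.13$ and $\alpha\le c$, so
\[
f(0.7)\ge-ac-0.3\rho+\mu\Lambda>0 .
\]
Hence $f$ has a root $h\in[0,0.7)$. The corresponding landing is short, because $s=h+dw>0$, and it is indeed followed by an L block.

It remains to show that $\Lambda>1$. For $\beta<1/2$ we have $\Lambda\ge c/a>1$. For $\beta\ge1/2$, the time spent in $\cC$ is $\alpha'\le bu'\le2u'/3$, and the time spent in $\cA\cup\cB$ is $(1+c)X+u'$. Since $(1+c)X>1$ and $u'=\Lambda+h<3$, the second time exceeds twice the first. So $\Lambda>1$ by (\ref{H}).

Lemma~\ref{eig} now gives a periodic orbit. It repeats the switches $B^+A^+B^+A^-A^-$ and spends positive time in $\cC$, so it is not the Shapley orbit. This proves part 2 of Theorem~\ref{thm1}. \qed

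\end{document}
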